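\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title[Berry--Esseen theorem for periodic orbits]
{A Berry--Esseen theorem for periodic orbits of hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the distribution of the integrals of a H\"older continuous function over the periodic orbits of a weak-mixing hyperbolic flow. We prove a central limit theorem with no Diophantine or non-integrability assumption, and bound the rate of convergence in terms of the error in the prime orbit theorem alone. The bound allows weights and shrinking intervals of lengths. It has the optimal order $T^{-1/2}$ for every smooth mixing Anosov flow in dimension three, and examples show that it cannot be improved in general.
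\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\phi_t:\Lambda\to\Lambda$ is a weak-mixing hyperbolic flow and that $\psi,f:\Lambda\to\R$ are H\"older continuous. Write $P$ for the pressure of $\psi$ and $\mu$ for its equilibrium state. (When $\psi=0$, these are the topological entropy $h$ and the measure of maximal entropy.) We assume throughout that $\int f\,d\mu=0$ and that $f$ is not a coboundary. Ratner \cite{rat} proved that
\[
\sigma_f^2:=\lim_{T\to\infty}\frac1T\int\left(\int_0^Tf(\phi_tx)\,dt\right)^2d\mu(x)
\]
is then positive, and that the law of $(\sigma_f\sqrt T)^{-1}\int_0^Tf(\phi_tx)\,dt$ under $\mu$ converges to the standard normal law. We denote the standard normal distribution function by $\Phi$.

This paper concerns the analogous statement for periodic orbits. We follow the notation of \cite{cs}. Thus $\PP$ is the set of prime periodic orbits, $l(\gamma)$ is the least period of $\gamma\in\PP$, $l_f(\gamma)$ is the integral of $f$ around $\gamma$, and
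\[
\PP(T,\Delta)=\{\gamma\in\PP : T<l(\gamma)\le T+\Delta\}.
\]
We want to estimate
\[
K(T,\Delta)=\sup_{y\in\R}\left|
\frac{\sum_{\gamma\in\PP(T,\Delta),\ l_f(\gamma)\le y\sigma_f\sqrt T}\,e^{l_\psi(\gamma)}}
{\sum_{\gamma\in\PP(T,\Delta)}e^{l_\psi(\gamma)}}-\Phi(y)\right|,
\]
which we take to be $1$ if $\PP(T,\Delta)$ is empty. The central limit theorem is the assertion that $K(T,\Delta)\to0$ as $T\to\infty$.

The first result of this kind is due to Lalley \cite{lalley}, who required an independence condition on $f$ and the flow. Cantrell and Sharp \cite{cs} treated every $f$, for $\psi=0$, but restricted the flow. It must either be a transitive Anosov flow whose stable and unstable foliations are not jointly integrable, or satisfy the \emph{approximability condition} that $(l(\gamma_1)-l(\gamma_2))/(l(\gamma_2)-l(\gamma_3))$ is Diophantine for some three periodic orbits. These hypotheses give access to Dolgopyat's estimates \cite{dd}. Dilsavor and Marshall Reber \cite{dmr} added the weight $\psi$ under the same hypotheses. None of these theorems includes a rate of convergence. The rate $O(T^{-1/2})$ was obtained by Cantrell and Pollicott \cite{cpol} for one particular quantity, the word length of closed geodesics on a negatively curved surface.

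We shall remove the restriction on the flow and give a sharp rate. The rate is expressed in terms of
\[
E(T)=\sup_{u\ge T}\ \sup_{0<\Delta\le1}\left|\sum_{\gamma\in\PP(u,\Delta)}l(\gamma)e^{l_\psi(\gamma)-Pl(\gamma)}-\Delta\right|.
\]
This is the error in the prime orbit theorem, and it does not involve $f$. It tends to zero for every weak-mixing hyperbolic flow (Proposition \ref{pot}). Our main theorem is as follows.

\begin{theorem}\label{main}
Let $\phi_t:\Lambda\to\Lambda$ be any weak-mixing hyperbolic flow and let $\psi$ and $f$ be as above. For each $\Delta>0$ there is $C>0$ such that, for all $T\ge1$,
\[
K(T,\Delta)\le\frac C{\sqrt T}\left(1+\int_1^T\frac{E(u)}{\sqrt u}\,du\right).
\]
In particular, $K(T,\Delta)\to0$ as $T\to\infty$.
\end{theorem}

Any error term in the prime orbit theorem therefore yields one in the central limit theorem, for every $f$. Using the error terms recalled in Proposition \ref{pot}, we obtain the following.

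\begin{corollary}\label{cor}
Fix $\Delta>0$.
\begin{enumerate}
\item[(i)] If $E(T)=O(T^{-\eta})$, then $K(T,\Delta)$ is $O(T^{-\eta})$, $O(T^{-1/2}\log T)$ or $O(T^{-1/2})$, according as $\eta<1/2$, $\eta=1/2$ or $\eta>1/2$. In particular, the theorem of \cite{cs} always holds with a polynomial rate.
\item[(ii)] If $\psi=0$ and $\phi_t$ is a $C^\infty$ mixing Anosov flow on a compact $3$-manifold, then $K(T,\Delta)=O(T^{-1/2})$.
\end{enumerate}
\end{corollary}

We will deduce Theorem \ref{main} from an estimate which is uniform in $\Delta$.

\begin{theorem}\label{uniform}
Let $\phi_t$, $\psi$ and $f$ be as in Theorem \ref{main}. Let $\omega:[1,\infty)\to(0,\infty)$ be a non-increasing function which tends to zero and satisfies $E\le\omega$. Suppose that $u^A\omega(u)$ is non-decreasing for some $A\ge1$. Then for each $\Delta_0>0$ there is $C>0$ such that, for all $T\ge1$ and $0<\Delta\le\Delta_0$,
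\[
K(T,\Delta)\le\frac C{\sqrt T}\left(1+\int_1^T\min\left\{1,\frac{\omega(u)}\Delta\right\}\frac{du}{\sqrt u}\right).
\]
\end{theorem}

Since $\omega(\epsilon T)\le\epsilon^{-A}\omega(T)$ for $0<\epsilon<1$, the central limit theorem persists for shrinking $\Delta=\Delta(T)$ as long as $\omega(T)/\Delta(T)\to0$. In the setting of Corollary \ref{cor}(ii), this allows $\Delta(T)$ to be any negative power of $T$.

One might expect the rate $T^{-1/2}$ to hold for every flow, as it does for subshifts of finite type \cite{cp}. Our last result shows that it does not, and that both the exponent $\eta$ and the logarithm in Corollary \ref{cor}(i) are correct.

\begin{theorem}\label{sharp}
Take $\psi=0$. Each of the following occurs for some weak-mixing hyperbolic flow and some $f$ as above. In (i) and (ii), the flow satisfies the approximability condition.
\begin{enumerate}
\item[(i)] For a given $0<\eta<1/2$, $E(T)=O(T^{-\eta})$ and $\limsup_{T\to\infty}T^\eta K(T,1)>0$.
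\item[(ii)] $E(T)=O(T^{-1/2})$ and $\limsup_{T\to\infty}\sqrt T\,K(T,1)/\log T>0$.
\item[(iii)] For a given positive function $\epsilon(T)\to0$, $\limsup_{T\to\infty}K(T,1)/\epsilon(T)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) The order $T^{-1/2}$ in Corollary \ref{cor} is best possible. If $l_f$ takes only integer values, then the quotient in the definition of $K$ is constant on intervals of length $(\sigma_f\sqrt T)^{-1}$, so that $K(T,\Delta)\ge cT^{-1/2}$. An example is the geodesic flow on a negatively curved surface, with $f$ given by a closed $1$-form in a non-zero integral cohomology class.

\smallskip\noindent
(ii) Corollary \ref{cor}(ii) extends to any flow with an exponential error term in the prime orbit theorem, such as the contact Anosov flows treated in \cite{glp} and \cite{stoy}. Whether $K(T,\Delta)=O(T^{-1/2})$ for all mixing Anosov flows is not settled here.

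\smallskip\noindent
(iii) Local limit theorems for periodic orbits are proved in \cite{lalley} and \cite{bl} under conditions on the group generated by the pairs $(l(\gamma),l_f(\gamma))$. It may be possible to recover the bare convergence $K(T,\Delta)\to0$ from such results by a case analysis, but they do not give our bounds. A central limit theorem of a different type, for specially constructed families of closed geodesics in non-positive curvature, appears in \cite{tw}.
\end{remarks}

The proofs of Theorems \ref{main} and \ref{uniform} use no estimate of Dolgopyat type. We work with the Fourier transform of the joint distribution of $(l(\gamma),l_f(\gamma))$ and exploit positivity. If this transform is large at a frequency $(b,t)$, with $t$ small, then $e^{ibl(\gamma)}$ must be close to $1$ for most orbits of length about $t^{-2}$. The prime orbit theorem rules this out unless $b$ is very small or very large. Passing from an error term to a zero-free region in this way goes back to Tur\'an \cite{turan} in the case of the primes.

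Section 2 collects the facts we need about hyperbolic flows and their symbolic models. In section 3, we show that twisted sums over periodic points behave like powers of a single complex number, uniformly over a large range of frequencies. In section 4, we combine this with the prime orbit theorem to bound the contribution of large frequencies, and in section 5 we evaluate that of small frequencies. Theorems \ref{main} and \ref{uniform} are proved in section 6, and Theorem \ref{sharp} in section 7.

\section{Hyperbolic flows and their periodic orbits}

Let $\phi_t$ be a $C^1$ flow on a smooth manifold and let $\Lambda$ be a compact invariant set. We call $\phi_t:\Lambda\to\Lambda$ a \emph{hyperbolic flow} if the following hold.
\begin{enumerate}
\item Over $\Lambda$, the tangent bundle has a continuous invariant splitting $E^0\oplus E^s\oplus E^u$, where $E^0$ is the line spanned by the flow direction, and $D\phi_t|_{E^s}$ and $D\phi_{-t}|_{E^u}$ contract exponentially as $t\to\infty$.
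\item $\Lambda$ has a dense orbit and a dense set of periodic orbits, and is not a single orbit.
\item $\Lambda=\bigcap_{t\in\R}\phi_t(V)$ for some open set $V\supset\Lambda$.
\end{enumerate}
The flow is weak-mixing precisely when the periods $l(\gamma)$ generate a dense subgroup of $\R$. Each of the two hypotheses of \cite{cs} implies this.

Below, $C$ and $c$ denote positive constants whose values may change from line to line. They may depend on $\phi$, $\psi$, $f$, $\omega$ and $\Delta_0$, but not on $T$, $\Delta$ or $y$.

\begin{proposition}\label{pot}
\begin{enumerate}
\item[(i)] For every weak-mixing hyperbolic flow and every $\psi$, the function $E$ is finite and tends to zero.
\item[(ii)] If $\psi=0$ and the flow satisfies either hypothesis of \cite{cs}, then $E(T)=O(T^{-\eta})$ for some $\eta>0$.
\item[(iii)] In the setting of Corollary \ref{cor}(ii), $E(T)=O(e^{-cT})$.
\end{enumerate}
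\end{proposition}

\begin{proof}
Adding a constant to $\psi$ does not change $E$, so we may assume that $P>0$. Write
\[
\sum_{l(\gamma)\le T}l(\gamma)e^{l_\psi(\gamma)}=\frac{e^{PT}}P(1+\epsilon(T)).
\]
Partial summation gives $E(T)\le C\sup_{u\ge T}|\epsilon(u)|$. The weighted prime orbit theorem (\cite{parry}, \cite[Chapter 7]{pp}) says that $\epsilon(T)\to0$. In case (ii), $\epsilon(T)=O(T^{-\eta})$ by \cite{poly}; see \cite[Proposition 2.1]{cs}. In case (iii), Tsujii and Zhang \cite{tz} proved that $\#\{\gamma:l(\gamma)\le T\}=\mathrm{li}(e^{hT})+O(e^{(h-c)T})$, extending the result of \cite{exp} for geodesic flows on surfaces. It follows that $\epsilon(T)$ decays exponentially.
\end{proof}

We record the periodic orbit data in the measure
\[
U_\phi=\sum_{\gamma\in\PP}e^{l_\psi(\gamma)-Pl(\gamma)}\,\delta_{(l(\gamma),\,l_f(\gamma))}
\]
on $\R^2$, whose coordinates will always be called $(v,z)$. For a function $g$ on a shift space, write $g^n=g+g\circ\sigma+\dots+g\circ\sigma^{n-1}$. We need the following standard consequence of Bowen's symbolic dynamics.

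\begin{proposition}[\cite{bowen}, \cite{pp}]\label{coding}
There are a mixing one-sided subshift of finite type $\sigma:\Sigma\to\Sigma$ and H\"older continuous functions $r,g,F:\Sigma\to\R$ with the following properties.
\begin{enumerate}
\item[(i)] There are $0<r_-\le r_+$ such that $r_-n\le r^n(x)\le r_+n$ whenever $\sigma^nx=x$.
\item[(ii)] $\sum_{\sigma y=x}e^{g(y)}=1$ for all $x$. If $\nu$ is the Gibbs measure of $g$ and $\bar r=\int r\,d\nu$, then $\bar r>0$, $\int F\,d\nu=0$, and the asymptotic variance of $F$ is $\bar r\sigma_f^2$.
\item[(iii)] The measure
\[
U=\sum_{n=1}^\infty\frac1n\sum_{\sigma^nx=x}e^{g^n(x)}\,\delta_{(r^n(x),\,F^n(x))}
\]
satisfies $|U-U_\phi|([T,\infty)\times\R)=O(e^{-cT})$.
\end{enumerate}
\end{proposition}

Here $r$ is the roof function of a suspension flow which models $\phi_t$, while $F$ and $g$ come from integrating $f$ and $\psi-P$ along its fibres. Coboundaries have been added to make the functions one-sided and to normalise $g$. The difference in (iii) has two sources. The first is non-prime orbits, whose weight is exponentially small because $g^n(x)\le-cn$ when $\sigma^nx=x$. The second is orbits miscounted by the coding. By the Bowen--Manning lemma \cite[Chapter 9]{pp}, these are accounted for by finitely many auxiliary suspension flows, on each of which $\psi$ has pressure less than $P$.

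For $\xi=(b,t)$, put
\[
Z_n(\xi)=\sum_{\sigma^nx=x}e^{g^n(x)+ibr^n(x)+itF^n(x)}.
\]
For $\mathrm{Re}(s)>0$ and real $t$, put $Y(s,t)=\int ve^{-sv+itz}\,dU$. This is the symbolic version of the function $-L'/L$ studied in \cite{cs}. We only need its behaviour near the origin.

\begin{lemma}\label{local}
There is $\delta>0$ such that the following hold for $b,t\in[-\delta,\delta]$.
\begin{enumerate}
\item[(i)] $Z_n(b,t)=\lambda_0(b,t)^n+O(e^{-cn})$, where $\lambda_0(0,0)=1$, $|\lambda_0(b,t)|\le1$ and $|1-\lambda_0(b,t)|\ge c(|b|+t^2)$.
\item[(ii)] $\sum_{\sigma^nx=x}e^{g^n(x)}F^n(x)^2=O(n)$.
\item[(iii)] There is a function $s(t)=-\sigma_f^2t^2/2+O(|t|^3)$, with $\mathrm{Re}(s(t))\le-ct^2$, such that $Y(s,t)-(s-s(t))^{-1}$ extends analytically to $|s|<3\delta$ and is bounded there, uniformly in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Chapters 4 and 5]{pp}, $Z_n=\lambda_0^n+O(e^{-cn})$ uniformly on a neighbourhood of $0$ in $\mathbb C^2$. Here $\lambda_0$ is the leading eigenvalue of the transfer operator. It is analytic and
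\[
\log\lambda_0(b,t)=i\bar rb-\tfrac12\bar r\sigma_f^2t^2+O(|b|^2+|bt|+|t|^3).
\]
This gives (i), since $|Z_n(\xi)|\le Z_n(0)$ for real $\xi$. Differentiating twice in $t$, and applying Cauchy's estimate to the error, gives (ii). For (iii), the implicit function theorem shows that, near the origin, $1-\lambda_0(is,t)$ is the product of $s-s(t)$ and a non-vanishing analytic function, with $s(t)$ as stated. Finally, $Y(s,t)=-\partial_s\sum_nZ_n(is,t)/n$ differs from $\partial_s\log(1-\lambda_0(is,t))$ by a function which is analytic near the origin.
\end{proof}

\section{Fourier Transforms and Traces}

Our first aim is a version of Lemma \ref{local}(i) for large frequencies. As in Ruelle's treatment of zeta functions (see \cite{pp}), we approximate by locally constant functions. We then bound the second eigenvalue of the resulting matrix by an argument which does not depend on the phases.

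\begin{proposition}\label{trace}
There are $0<\theta<1$ and $m_0\ge1$ with the following property. For every $\xi\in\R^2$ and every integer $m\ge1$, there is $\lambda\in\mathbb C$ with $|\lambda|\le1$ such that
\[
|Z_n(\xi)-\lambda^n|\le Ce^{-cn/m}+Cn(1+|\xi|)\theta^m
\quad\text{for }2(m+m_0)\le n\le\theta^{-m}.
\]
The constants do not depend on $\xi$, $m$ or $n$.
\end{proposition}

\begin{proof}
Let $V_m\subset L^2(\nu)$ be the space of functions of the first $m$ coordinates. Put $R=(r,F)$, and choose $R_m$ depending on the first $m$ coordinates with $|R-R_m|\le C\theta^m$. Here $\theta$ is determined by the H\"older exponents of $r$, $F$ and $g$. Define
\[
g_m(x)=\log\frac{\nu[x_0\dots x_m]}{\nu[x_1\dots x_m]}.
\]
Since $\nu[x_0\dots x_m]=\int_{[x_1\dots x_m]}e^{g(x_0y)}\,d\nu(y)$, we have $|g-g_m|\le C\theta^m$. Define operators on $V_m$ by
\[
\mathcal M\varphi(x)=\sum_{\sigma y=x}e^{g_m(y)}\varphi(y),\qquad
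\mathcal A\varphi=\mathcal M(e^{i\xi\cdot R_m}\varphi).
\]
Then $\mathcal M1=1$ and $\int\mathcal M\varphi\,d\nu=\int\varphi\,d\nu$. Also,
$\mathrm{tr}\,\mathcal A^n=\sum_{\sigma^nx=x}\exp(g_m^n(x)+i\xi\cdot R_m^n(x))$. As $Z_n(0)$ is bounded, it follows that
\begin{equation}\label{tr1}
|Z_n(\xi)-\mathrm{tr}\,\mathcal A^n|\le Cn(1+|\xi|)\theta^m\quad\text{for }n\le\theta^{-m}.
\end{equation}

Choose $m_0$ so that any two symbols can be joined by inserting a word of length $m_0$, and put $k=m+m_0$. Given $x$ and a cylinder of length $m$, the number of points $y$ in the cylinder with $\sigma^ky=x$ is positive and bounded. For each of them, $e^{g_m^k(y)}$ is comparable to the measure of the cylinder, by the Gibbs property and the boundedness of $k\theta^m$. Hence
\[
\mathcal M^k\varphi(x)=\int p(x,y)\varphi(y)\,d\nu(y),\qquad c_0\le p\le C_0,
\]
where $0<c_0<1$ and $C_0$ are independent of $m$. The kernel $p$ has integral $1$ in each variable separately. The kernel of $\mathcal A^k$ is $p\zeta$, for some function $\zeta$ with $|\zeta|\le1$.

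Let $s_1\ge s_2\ge\dots$ be the singular values of $\mathcal A^k$. Schur's test gives $s_1\le1$. Now write $p\zeta=c_0\zeta+(p-c_0)\zeta$. The operator with kernel $c_0\zeta$ has Hilbert--Schmidt norm at most $c_0$, so its second singular value is at most $c_0/\sqrt2$. The operator with kernel $(p-c_0)\zeta$ has norm at most $1-c_0$, again by Schur's test. Therefore
\[
s_2\le\varsigma:=1-c_0+c_0/\sqrt2<1.
\]
List the eigenvalues $\lambda_1,\lambda_2,\dots$ of $\mathcal A$ with multiplicity, in order of decreasing modulus. Weyl's inequalities give $|\lambda_1|\le1$ and
\[
|\lambda_2|^{2k}\le|\lambda_1\lambda_2|^k\le s_1s_2\le\varsigma,\qquad
\sum_i|\lambda_i|^{2k}\le\sum_is_i^2\le C_0^2.
\]
So $|\mathrm{tr}\,\mathcal A^n-\lambda_1^n|\le C_0^2\varsigma^{(n-2k)/2k}$ for $n\ge2k$. Together with (\ref{tr1}), this proves the result with $\lambda=\lambda_1$.
\end{proof}

We now localise $U$ to lengths comparable to a real parameter $N$. Fix a smooth function $w:\R\to[0,1]$, with compact support in $(0,\infty)$, which equals $1$ on $[1/(2r_+),3/r_-]$. Define
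\[
U_N=\sum_n\frac{w(n/N)}n\sum_{\sigma^nx=x}e^{g^n(x)}\,\delta_{(r^n(x),\,F^n(x))}.
\]
Then $U_N\le U$, with equality on $[N/2,3N]\times\R$. On the support of $U_N$ we have $cN\le v\le CN$ and $|z|\le CN$. The Fourier transform of $U_N$ is
\[
W_N(\xi)=\int e^{i(bv+tz)}\,dU_N=\sum_n\frac{w(n/N)}nZ_n(\xi).
\]
By Lemma \ref{local}, $W_N(0)\to\int w(x)x^{-1}\,dx\ge\log6$. So, for large $N$,
\begin{equation}\label{moments}
1\le W_N(0)\le C,\qquad\int z^2\,dU_N\le CN,
\end{equation}
the last bound coming from Lemma \ref{local}(ii).

We will compare $W_N$ with $G_N(\lambda)=\sum_nw(n/N)\lambda^n/n$. For $|\lambda|\le1$ and any integer $q\ge1$,
\begin{equation}\label{G}
|G_N(\lambda)|\le C_q(1+N|1-\lambda|)^{-q},\qquad|G_N(1)-G_N(\lambda)|\le CN|1-\lambda|.
\end{equation}
The first bound holds because the coefficients of $(1-\lambda)^qG_N(\lambda)$ are $q$th differences of $w(n/N)/n$. These are $O(N^{-q-1})$, and $O(N)$ of them are non-zero. The second follows from $|1-\lambda^n|\le n|1-\lambda|$.

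Finally, define $\rho_N(\xi)\ge0$ by
\[
\rho_N(\xi)^2=\int|1-e^{i(bv+tz)}|^2\,dU_N=2\,\mathrm{Re}\,(W_N(0)-W_N(\xi)).
\]
This is an even function of $\xi$ and, by Minkowski's inequality,
\begin{equation}\label{triangle}
\rho_N(\xi+\xi')\le\rho_N(\xi)+\rho_N(\xi').
\end{equation}
(This is a classical property of characteristic functions. Our use of it is similar to that of the distance of Granville and Soundararajan \cite{gs} in multiplicative number theory.) The next lemma says that a little cancellation at one scale forces a great deal at all larger scales.

\begin{lemma}\label{propagate}
Suppose that $N$ is sufficiently large, $|\xi|\le\exp(N^{1/4})$ and $\rho_N(\xi)\ge1/6$. Then, for every $q\ge1$,
\[
|W_T(\xi)|\le C_q(N/T)^q\quad\text{for all }T\ge N,
\]
where $C_q$ does not depend on $N$, $T$ or $\xi$.
\end{lemma}

\begin{proof}
Proposition \ref{trace}, with $m=\lceil\sqrt N\rceil$, gives $\lambda$ with $|\lambda|\le1$ such that
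\[
W_T(\xi)=G_T(\lambda)+O(e^{-c\sqrt N})\quad\text{for }N\le T\le N^4.
\]
Also $W_N(0)=G_N(1)+O(e^{-cN})$. By (\ref{G}), we have
$1/36\le\rho_N(\xi)^2\le CN|1-\lambda|+O(e^{-c\sqrt N})$, and so $|1-\lambda|\ge c/N$. The first bound in (\ref{G}) now proves the lemma for $N\le T\le N^4$.

In particular, if $N$ is large, then $|W_T(\xi)|\le1/2$ for $N^2\le T\le N^4$. By (\ref{moments}), $\rho_T(\xi)\ge1$ for these $T$. Repeating the argument with $N^2,N^4,N^8,\dots$ in place of $N$, we find that $\rho_T(\xi)\ge1$ for all $T\ge N^2$. If $T>N^4$, we may therefore apply the case already proved with $\sqrt T$ in place of $N$ and $2q$ in place of $q$. This gives $|W_T(\xi)|\le C_{2q}T^{-q}$.
\end{proof}

\section{Large Frequencies}

From now until the end of the proof of Theorem \ref{uniform}, we fix $\omega$ and $A$ as in its statement. Note that $\omega(u)\ge cu^{-A}$. Proposition \ref{coding}(iii) and the inequality $E\le\omega$ therefore give
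\begin{equation}\label{potU}
\left|\int_{(u,u']\times\R}v\,dU-(u'-u)\right|\le C\omega(u)\quad\text{for }1\le u<u'\le u+1.
\end{equation}
Since $v\ge cT$ on the support of $U_T$, and $\omega(cT)\le C\omega(T)$, it follows that, for large $T$ and every interval $I$,
\begin{equation}\label{strip}
U_T(I\times\R)\le C(|I|+\omega(T))/T.
\end{equation}

\begin{lemma}\label{gap}
There is $c_1>0$ such that, if we put $B(N)=c_1/\omega(N)$ and $L(N)=\sqrt N/c_1$, then for all large $N$,
\begin{enumerate}
\item[(i)] $\rho_N(b,0)\ge2/3$ whenever $10/N\le|b|\le B(N)$;
\item[(ii)] $\rho_N(0,t)\le1/6$ whenever $|t|\le1/L(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $1-\cos bv$ is non-negative, and $U_N=U$ where $N\le v\le2N$. So
\[
\rho_N(b,0)^2\ge\frac1N\int_{(N,N+\lfloor N\rfloor]\times\R}(1-\cos bv)\,v\,dU.
\]
Divide the range into unit intervals and integrate by parts on each, using (\ref{potU}). We obtain
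\[
\rho_N(b,0)^2\ge\frac{\lfloor N\rfloor}N-\frac2{N|b|}-C(1+|b|)\omega(N).
\]
In the range of (i), this is at least $1/2$ if $c_1$ is small and $N$ is large. Part (ii) holds for small $c_1$ because $\rho_N(0,t)^2\le t^2\int z^2\,dU_N\le Ct^2N$.
\end{proof}

Our main estimate concerns
\[
W^*_{T,u}(b)=\sup\{|W_T(b,t)| : |t|\le1/L(u)\}.
\]
Fix $u_*\ge\max\{4,\Delta_0\}$ so large that the following hold. All the estimates above apply at scales $N\ge\sqrt{u_*}$. For $u\ge u_*$, we have $10/\sqrt u\le\delta/2$, $B(u)\ge\delta$, $L(u)\ge1/\delta$ and $B(u)+\delta\le\exp(u^{1/8})$.

\begin{proposition}\label{high}
For $u_*\le u\le T$,
\[
\int_{\delta/2\le|b|\le B(u)}W^*_{T,u}(b)^{1/2}\,\frac{db}{|b|}\le C\,\frac{u\,\omega(u)}{T^2}.
\]
\end{proposition}

\begin{proof}
Put $S_N=\{b\in\R:\rho_N(b,0)<1/3\}$ for $N\ge\sqrt u$. By Lemma \ref{gap}(i), a point $b\in S_N$ with $|b|\ge\delta/2$ must have $|b|>B(N)$. By the same lemma and (\ref{triangle}), two points of $S_N$ differ by less than $10/N$ or by more than $B(N)$. Hence $S_N$ meets any interval of length $B(N)$ in a set of measure at most $10/N$.

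Let $N_j=2^{-j}u$ for $0\le j\le j_*$, where $j_*$ is the largest index with $N_{j_*}\ge\sqrt u$. No $b$ in the range of integration lies in $S_{N_0}$. Let $X_j$ be the set of $b$ in this range for which $j$ is the largest index, up to $j_*$, with $b\notin S_{N_j}$. If $b\in X_j$ and $|t|\le1/L(u)$, then $\rho_{N_j}(b,t)\ge1/3-1/6$, by (\ref{triangle}) and Lemma \ref{gap}(ii). Our choice of $u_*$ allows us to apply Lemma \ref{propagate}, which gives
\[
W^*_{T,u}(b)^{1/2}\le C(N_j/T)^{2A+6}\quad\text{for }b\in X_j.
\]

Suppose that $j<j_*$. Then $X_j\subset S_{N_{j+1}}$, and $B(N_{j+1})\ge2^{-(j+1)A}B(u)$. By the first paragraph, $1/|b|\le C2^{jA}\omega(u)$ on $X_j$, and $X_j$ has measure at most $C2^{jA}/N_j$. The total contribution of these sets to the integral is therefore at most
\[
C\sum_{j\ge0}\left(\frac{2^{-j}u}T\right)^{2A+6}2^{j(2A+1)}\,\frac{\omega(u)}u\le C\,\frac{u\,\omega(u)}{T^2}.
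\]
Since $N_{j_*}<2\sqrt T$, the set $X_{j_*}$ contributes $O(T^{-A-3}\log(2T))$. This is also acceptable, as $\omega(u)\ge cT^{-A}$.
\end{proof}

As a first consequence, we bound the mass of small rectangles.

\begin{corollary}\label{boxes}
For $u_*\le u\le T$ and all intervals $I$ and $I'$,
\[
U_T(I\times I')\le C(|I|+\omega(u))(|I'|+\sqrt u)\,T^{-3/2}.
\]
\end{corollary}

\begin{proof}
By covering, it suffices to treat $|I|=1/B(u)$ and $|I'|=L(u)$. Majorising the indicator function of $I\times I'$ by a multiple of a product of Fej\'er kernels gives
\[
U_T(I\times I')\le C|I||I'|\int_{|t|\le1/L(u)}\int_{|b|\le B(u)}|W_T(b,t)|\,db\,dt.
\]
We need to show that the double integral is $O(T^{-3/2})$. Where $|b|\le\delta$, Lemma \ref{local}(i) and (\ref{G}) give $|W_T(b,t)|\le C(1+T|b|+Tt^2)^{-2}+O(e^{-cT})$, which has integral $O(T^{-3/2})$. Elsewhere we use $|W_T(b,t)|\le CW^*_{T,u}(b)^{1/2}B(u)/|b|$. By Proposition \ref{high}, this region contributes $O(\sqrt u/T^2)=O(T^{-3/2})$.
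\end{proof}

\section{Auxiliary Calculations}

We write $\widehat\varphi(b)=\int\varphi(v)e^{-ibv}\,dv$. Fix a real even Schwartz function $\kappa$ such that $\widehat\kappa=1$ on $[-1/2,1/2]$ and $\widehat\kappa=0$ outside $[-1,1]$. Put $\kappa_L(x)=L^{-1}\kappa(x/L)$. Given $y\in\R$, $T\ge u_*$ and $0<\Delta\le\Delta_0$, define
\[
H(z)=1_{(-\infty,y]}(z),\qquad\chi(v)=e^{P(v-T)}1_{(T,T+\Delta]}(v),\qquad\bar\chi=\int\chi(v)\,dv.
\]
These functions are chosen so that
\begin{equation}\label{target}
\int\chi(v)H(z)\,dU_\phi=e^{-PT}\sum_{\gamma\in\PP(T,\Delta),\ l_f(\gamma)\le y}e^{l_\psi(\gamma)}.
\end{equation}
We have $c\Delta\le\bar\chi\le C\Delta$. The total variation of $\chi$ is at most $C$, so $|\widehat\chi(b)|\le C/|b|$. Also,
\begin{equation}\label{Hsmooth}
|H*\kappa_L(z)-H(z)|\le C(1+|z-y|/L)^{-2}.
\end{equation}
We will use the following form of Esseen's smoothing argument \cite{esseen}.

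\begin{lemma}\label{smoothing}
Let $\mathfrak m$ be a finite signed measure on $\R$ with $\int|z|\,d|\mathfrak m|<\infty$, and let $Q(t)=\int e^{itz}\,d\mathfrak m$. Then
\[
\left|\int H*\kappa_L\,d\mathfrak m\right|\le C|Q(0)|+C\int_{-1/L}^{1/L}\frac{|Q(t)-Q(0)|}{|t|}\,dt.
\]
\end{lemma}

\begin{proof}
The derivative of $H*\kappa_L$ is $-\kappa_L(z-y)$. Hence
\[
H*\kappa_L(z)=H*\kappa_L(0)-\frac1{2\pi}\int\widehat\kappa(Lt)\,e^{-ity}\,\frac{e^{itz}-1}{it}\,dt.
\]
Now integrate against $\mathfrak m$, noting that $|H*\kappa_L|\le\|\kappa\|_1$.
\end{proof}

The main term will come from $\chi_\flat=\chi*\kappa_{1/\delta}$. This function has integral $\bar\chi$, its Fourier transform is supported in $[-\delta,\delta]$, and, for every $q$,
\begin{equation}\label{flatdecay}
|\chi_\flat(v)|\le C_q\Delta(1+|v-T|)^{-q}.
\end{equation}

\begin{lemma}\label{low}
For $L\ge1/\delta$,
\[
T\int\chi_\flat(v)\,H*\kappa_L(z)\,dU_T=\bar\chi\,\Phi\left(\frac y{\sigma_f\sqrt T}\right)+O\left(\frac{\Delta L}{\sqrt T}\right).
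\]
\end{lemma}

\begin{proof}
Let $|t|\le\delta$ and $0<\epsilon<\delta$. Fourier inversion gives
\[
\int\chi_\flat(v)\,ve^{-\epsilon v+itz}\,dU=\frac1{2\pi}\int_{-\delta}^\delta\widehat\chi_\flat(b)\,Y(\epsilon-ib,t)\,db.
\]
We split $Y$ as in Lemma \ref{local}(iii). The pole contributes $\int_0^\infty\chi_\flat(v)e^{(s(t)-\epsilon)v}\,dv$. The function $e^{ibT}\widehat\chi_\flat(b)$ and its derivative are $O(\Delta)$, so one integration by parts shows that the analytic part contributes $O(\Delta/T)$. Letting $\epsilon\to0$, which is justified by (\ref{potU}) and (\ref{flatdecay}), we obtain
\[
\int\chi_\flat(v)\,ve^{itz}\,dU=\int_0^\infty\chi_\flat(v)e^{s(t)v}\,dv+O(\Delta/T).
\]
On the left, we may replace $v\,dU$ by $T\,dU_T$ at a cost of $O(\Delta/T)$. This follows from (\ref{potU}), (\ref{strip}) and (\ref{flatdecay}), because $U_T=U$ for $T/2\le v\le3T$. On the right, for $v\ge T/2$ we have
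\[
|e^{s(t)v}-e^{s(t)T}|\le C|v-T|\,t^2e^{-ct^2T}\le C|v-T|/T.
\]
Using (\ref{flatdecay}) again, we conclude that
\begin{equation}\label{charfn}
T\int\chi_\flat(v)e^{itz}\,dU_T=\bar\chi\,e^{s(t)T}+O(\Delta/T).
\end{equation}

Let $\mathfrak m$ be the $z$-marginal of $T\chi_\flat\,dU_T$, minus $\bar\chi$ times the normal law $N(0,\sigma_f^2T)$. Let $Q$ be as in Lemma \ref{smoothing}. By (\ref{charfn}) and the expansion of $s(t)$,
\[
|Q(t)|\le C\Delta\left(T^{-1}+T|t|^3e^{-ct^2T}\right)\quad\text{for }|t|\le\delta.
\]
We also have $|Q(t)-Q(0)|\le|t|\int|z|\,d|\mathfrak m|\le C\Delta T|t|$, which we use when $|t|\le T^{-2}$. Lemma \ref{smoothing} then gives
\[
\int H*\kappa_L\,d\mathfrak m=O\left(\frac{\Delta\log T}T+\frac\Delta{\sqrt T}\right)=O\left(\frac\Delta{\sqrt T}\right).
\]
Finally, by (\ref{Hsmooth}), the integrals of $H*\kappa_L$ and $H$ against $N(0,\sigma_f^2T)$ differ by $O(L/\sqrt T)$.
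\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{uniform}}

We decompose $H$ into dyadic pieces and smooth $\chi$ by a different amount for each piece. A piece which varies on the scale $\sqrt u$ is paired with frequencies $|b|\le B(u)$.

\begin{proof}[Proof of Theorem \ref{uniform}]
Since $K\le1$, there is nothing to prove if $T<u_*$ or if $\omega(T)>\Delta$. Otherwise, put $u_j=4^{-j}T$, and let $J\ge0$ be the largest integer such that $u_J\ge u_*$ and $\omega(u_J)\le\Delta$. For $0\le j\le J$, define
\[
H_j=H*\kappa_{L(u_j)},\qquad\chi_j=\chi*\kappa_{1/B(u_j)},\qquad e_j=\omega(u_j)\sqrt{u_j}\,T^{-3/2}.
\]
Put $\Theta_0=H_0$, and $\Theta_j=H_j-H_{j-1}$ for $j\ge1$. As functions of $(v,z)$,
\begin{equation}\label{decomp}
\chi H=\chi(H-H_J)+\sum_{j=0}^J(\chi-\chi_j)\Theta_j+\sum_{j=0}^J(\chi_j-\chi_\flat)\Theta_j+\chi_\flat H_J.
\end{equation}
We integrate the four terms against $U_T$ in turn.

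\smallskip\noindent
\emph{The first term.} By (\ref{Hsmooth}), Corollary \ref{boxes} and the inequality $\omega(u_J)\le\Delta$,
\[
\int\chi\,|H-H_J|\,dU_T\le C\Delta\sqrt{u_J}\,T^{-3/2}.
\]

\smallskip\noindent
\emph{The second term.} For every interval $I$,
\begin{equation}\label{thetabound}
\int_{I\times\R}|\Theta_j(z)|\,dU_T\le C(|I|+\omega(u_j))\sqrt{u_j}\,T^{-3/2}.
\end{equation}
For $j=0$ this follows from (\ref{strip}), and for $j\ge1$ from (\ref{Hsmooth}) and Corollary \ref{boxes}. Now $|\chi(v)-\chi(v-x)|$ is at most the variation of $\chi$ on $[v-|x|,v+|x|]$. So Fubini's theorem and (\ref{thetabound}) give
\[
\int|\chi(v)-\chi(v-x)|\,|\Theta_j(z)|\,dU_T\le C(|x|+\omega(u_j))\sqrt{u_j}\,T^{-3/2}.
\]
Integrating against $|\kappa_{1/B(u_j)}(x)|\,dx$, we get $\int|\chi-\chi_j||\Theta_j|\,dU_T\le Ce_j$.

\smallskip\noindent
\emph{The third term.} The function $\widehat\chi_j-\widehat\chi_\flat$ is $O(1/|b|)$ and is supported where $\delta/2\le|b|\le B(u_j)$. Put
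\[
Q_j(t)=\int(\chi_j-\chi_\flat)(v)\,e^{itz}\,dU_T=\frac1{2\pi}\int(\widehat\chi_j-\widehat\chi_\flat)(b)\,W_T(b,t)\,db.
\]
As $W_T$ is bounded, Proposition \ref{high} shows that, for $|t|\le1/L(u_j)$,
\[
|Q_j(t)|\le Cu_j\omega(u_j)T^{-2}\le Ce_j.
\]
If $j\ge1$, then $\widehat\Theta_j$ is supported in $|t|\le1/L(u_j)$, and it is $O(L(u_j))$ by (\ref{Hsmooth}). Hence
\[
\int(\chi_j-\chi_\flat)\Theta_j\,dU_T=\frac1{2\pi}\int\widehat\Theta_j(t)\,Q_j(t)\,dt=O(e_j).
\]
For $j=0$, let $|t|\le1/L(T)$. The difference $|W_T(b,t)-W_T(b,0)|$ is at most $2W^*_{T,T}(b)$. By (\ref{moments}), it is also at most $C|t|\sqrt T$. Taking the geometric mean of these bounds and applying Proposition \ref{high}, we get
\[
|Q_0(t)-Q_0(0)|\le C(|t|\sqrt T)^{1/2}e_0.
\]
Lemma \ref{smoothing} now gives $\int(\chi_0-\chi_\flat)\Theta_0\,dU_T=O(e_0)$.

\smallskip\noindent
\emph{The fourth term.} This is evaluated by Lemma \ref{low}, with $L=L(u_J)$.

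\smallskip
Collecting these estimates, we have
\begin{equation}\label{final}
T\int\chi H\,dU_T=\bar\chi\,\Phi\left(\frac y{\sigma_f\sqrt T}\right)+O(\Delta\mathcal R),
\end{equation}
where
\[
\mathcal R=\frac1{\sqrt T}\left(\sqrt{u_J}+\sum_{j=0}^J\frac{\omega(u_j)}\Delta\sqrt{u_j}\right).
\]
The measures $U_T$ and $U$ agree on the support of $\chi$. By Proposition \ref{coding}(iii), replacing $U$ by $U_\phi$ changes the left side of (\ref{final}) by $O(Te^{-cT})$. This is $O(\Delta\mathcal R)$, because $\Delta\ge\omega(T)\ge cT^{-A}$. Thus (\ref{final}) holds with $U_\phi$ in place of $U_T$, uniformly in $y$, and hence also for $y=+\infty$. Dividing the estimate for $y$ by that for $+\infty$, and using (\ref{target}) and $\bar\chi\ge c\Delta$, we find that $K(T,\Delta)\le C\mathcal R$ provided $\mathcal R$ is small enough. If it is not, the same bound is trivial.

It remains to estimate $\mathcal R$. Write $\Omega(u)=\min\{1,\omega(u)/\Delta\}u^{-1/2}$. Since $\omega$ is non-increasing and $\omega(u_j)\le\Delta$,
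\[
\frac{\omega(u_j)}\Delta\sqrt{u_j}\le\int_{u_j/4}^{u_j}\Omega(u)\,du.
\]
By the choice of $J$, either $u_J<4u_*$ or $\omega(u_J/4)>\Delta$. In the second case, $\int_1^{u_J/4}\Omega(u)\,du=\sqrt{u_J}-2$. In both cases, $\mathcal R\le CT^{-1/2}(1+\int_1^T\Omega(u)\,du)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $E_0=1+E(1)$ and
\[
\omega(u)=\frac1u\left(E_0+\int_1^uE(v)\,dv\right).
\]
The function $E$ is non-increasing and, by Proposition \ref{pot}(i), tends to zero. So $\omega$ has the same two properties, and $\omega\ge E$. Clearly $u\omega(u)$ is non-decreasing. Theorem \ref{uniform} therefore applies with $A=1$. By Fubini's theorem,
\[
\int_1^T\frac{\omega(u)}{\sqrt u}\,du\le2E_0+2\int_1^T\frac{E(v)}{\sqrt v}\,dv,
\]
which gives the stated bound. It tends to zero because $E$ does.
\end{proof}

\begin{remark}
If $P>0$, the bound of Theorem \ref{main} also holds for the set of all $\gamma$ with $l(\gamma)\le T$, with $l_f(\gamma)$ normalised by either $\sqrt T$ or $\sqrt{l(\gamma)}$. Indeed, the orbits in $\PP(T-j,1)$ carry a proportion $O(e^{-cj})$ of the total weight. For $j\le T/2$, the change of normalisation costs $O(j/T)$, since $\Phi((1+\epsilon)y)-\Phi(y)=O(|\epsilon|)$ uniformly in $y$ for $|\epsilon|\le1/2$.
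\end{remark}

\section{Proof of Theorem \ref{sharp}}

We use suspensions with a two-valued roof function. Ruelle \cite{ruelle} and Pollicott \cite{pol} used these flows to exhibit slow mixing, and Lapidus and van Frankenhuysen \cite{lvf} related their prime orbit theorem to Diophantine approximation. We will show that $K(T,1)$ detects the discrepancy of an irrational rotation.

Let $\alpha\in(1,2)$ be irrational. Suspend Smale's horseshoe under a smooth roof function which equals $1$ near one half of the horseshoe and $\alpha$ near the other. The result is a weak-mixing hyperbolic flow. It has orbits of lengths $1$, $1+\alpha$ and $\alpha$, so it satisfies the approximability condition when $\alpha$ is Diophantine. The entropy is determined by $e^{-h}+e^{-h\alpha}=1$. The measure of maximal entropy corresponds to the Bernoulli measure $(1-p,p)$, where $p=e^{-h\alpha}$. Put $\bar r=1+p(\alpha-1)$ and $\beta=p/\bar r$.

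Let $k(\gamma)$ be the number of visits of $\gamma$ to the second half, and choose a smooth function $f$ with
\[
l_f(\gamma)=k(\gamma)-\beta l(\gamma).
\]
Then $\int f\,d\mu=0$ and $\sigma_f^2=p(1-p)/\bar r^3$. In this section, constants may depend on $\alpha$. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $\langle x\rangle$ for the representative of $x$ modulo $1$ in $(0,1]$. Let $D_N$ be the discrepancy of $\alpha,2\alpha,\dots,N\alpha$ in $\R/\mathbb Z$, taken over all arcs, and put
\[
K^*(T)=\sup_{T\le S\le T+1}K(S,1).
\]

\begin{lemma}\label{example}
For large $T$, all $B\ge1$ and all integers $1\le N\le\sqrt T$,
\begin{align}
E(T)&\le C\left(\frac1{\sqrt T}+\frac1B+\sum_{1\le q\le B}\frac{e^{-cT\|q\alpha\|^2}}q\right),\label{upper}\\
D_N&\le C\left(E(T)+\frac{1+\sqrt T\,K^*(T)}N\right).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Let $T\le S\le T+1$. All orbits $\gamma\in\PP(S,1)$ with $k(\gamma)=k$ have the same length $l=S+\langle k\alpha-S\rangle$ and the same symbolic period $n=l-k(\alpha-1)$. Let $m_S(k)$ be the sum of $l(\gamma)e^{-hl(\gamma)}$ over these orbits. Apart from a correction for non-prime orbits, whose sum over $k$ is exponentially small,
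\[
m_S(k)=\frac ln\binom nkp^k(1-p)^{n-k}\qquad(0\le k\le n).
\]
Write $x=k-\beta T$. Then $k-np=\bar rx+O(1)$ and $n=T/\bar r+O(1+|x|)$. Let $\Gamma_T$ be the density of $N(\beta T,\sigma_f^2T)$. For $|x|\le T^{3/5}$, Stirling's formula shows that the expression displayed above equals
\[
\Gamma_T(k)\left(1+O\left(\frac{1+|x|}T+\frac{|x|^3}{T^2}\right)\right).
\]
By Hoeffding's inequality, the remaining $k$ contribute $O(T\exp(-cT^{1/5}))$ in total. Hence
\begin{equation}\label{gauss}
\sum_{k\in\mathbb Z}|m_S(k)-\Gamma_T(k)|=O(T^{-1/2}).
\end{equation}

To prove (\ref{upper}), take $S=T$ and $0<\Delta\le1$. By (\ref{gauss}), the sum of $l(\gamma)e^{-hl(\gamma)}$ over $\PP(T,\Delta)$ is within $O(T^{-1/2})$ of the mass given to the arc $(T,T+\Delta]$ by the measure $\sum_k\Gamma_T(k)\delta_{k\alpha}$ on $\R/\mathbb Z$. By Poisson summation, this measure has total mass $1+O(e^{-cT})$ and $q$th Fourier coefficient $O(e^{-cT\|q\alpha\|^2})$. The Erd\H os--Tur\'an inequality for measures \cite{np} bounds its distance from $\Delta$ by the right side of (\ref{upper}). This bound decreases with $T$, so (\ref{upper}) follows.

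To prove (\ref{lower}), put $\varphi(x)=e^{h\langle x\rangle}$ and $\bar\varphi=\int_0^1\varphi$. We have
\[
Se^{-hS}\,\#\{\gamma\in\PP(S,1):k(\gamma)=k\}=m_S(k)\,\varphi(k\alpha-S)\,(1+O(1/T)).
\]
By partial summation and the definition of $E$, the number $a_S=Se^{-hS}\#\PP(S,1)$ equals $\bar\varphi+O(E(T)+1/T)$. Now $l_f(\gamma)=k(\gamma)-\beta T+O(1)$, and each $m_S(k)$ is $O(T^{-1/2})$. So (\ref{gauss}) and the definition of $K(S,1)$ give, uniformly in $k_1$,
\[
\sum_{k\le k_1}\Gamma_T(k)\,(\varphi(k\alpha-S)-a_S)=O(K^*(T)+T^{-1/2}).
\]
Let $k_0=\lceil\beta T\rceil$. For $k_0<k\le k_0+N$, the function $1/\Gamma_T(k)$ is monotone and $O(\sqrt T)$. Partial summation therefore gives
\[
\sum_{k_0<k\le k_0+N}(\varphi(k\alpha-S)-\bar\varphi)=O\left(NE(T)+1+\sqrt T\,K^*(T)\right).
\]
By periodicity, this holds for all real $S$. For any arc $(a,a']$ of $\R/\mathbb Z$, we have the identity
\[
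(e^h-1)1_{(a,a']}(x)=\varphi(x-a')-\varphi(x-a)+h\int_a^{a'}\varphi(x-S)\,dS.
\]
Summing over $x=k\alpha$, and noting that discrepancy is invariant under rotation, we obtain (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose first that $\|q\alpha\|\ge cq^{-\tau}$ for all $q\ge1$, where $\tau\ge1$. Take $B=T^{1/(2\tau)}$ in (\ref{upper}). For $i\ge0$, the integers $q\ge0$ with $\|q\alpha\|\le2^i/\sqrt T$ are at least $c2^{-i}B$ apart. The sum of $1/q$ over those in $[1,B]$ is therefore $O(4^i/B)$. Since $\sum_i4^i\exp(-c4^i)$ converges, we get
\begin{equation}\label{type}
E(T)=O(T^{-1/(2\tau)}).
\end{equation}

For (ii), take $\alpha=\sqrt2$, so that (\ref{type}) holds with $\tau=1$. By a theorem of Schmidt \cite{schmidt}, $ND_N\ge c\log N$ for infinitely many $N$. For such $N$, if large, (\ref{lower}) with $T=N^2$ gives $K^*(T)\ge cT^{-1/2}\log T$.

For the other two parts, let $\alpha=[1;a_1,a_2,\dots]$ have convergents with denominators $q_n$. Suppose that $q_{n+1}\ge q_n^\tau$ for some $\tau>1$ and all $n$. We claim that there is a constant $M$ such that, for all large $n$,
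\begin{equation}\label{claim}
K^*(M^2q_{n+1}^2)\ge c/q_n.
\end{equation}
Put $N=\lfloor q_{n+1}/4\rfloor$. For $1\le k\le N$, the point $k\alpha$ lies within $1/(4q_n)$ of a multiple of $1/q_n$, and so $D_N\ge1/(2q_n)$. Now apply (\ref{upper}) with $T=M^2q_{n+1}^2$ and $B=Mq_n$, noting that $B\le N$ for large $n$. If $q\le B$ is not a multiple of $q_n$, then $\|q\alpha\|\ge1/(2q_n)$. These terms contribute $o(1/q_n)$, because $q_{n+1}/q_n\ge q_n^{\tau-1}$. The multiples of $q_n$ satisfy $\|q\alpha\|\ge1/(2q_{n+1})$. Hence, as $n\to\infty$,
\[
E(T)\le\frac C{q_n}\left(\frac1M+Me^{-cM^2}+o(1)\right),
\]
with $C$ and $c$ independent of $M$. Fix $M$ so large that the term $CE(T)$ in (\ref{lower}) is at most $D_N/2$ for large $n$. Since $1/N=o(1/q_n)$ and $\sqrt T/N$ is bounded, (\ref{claim}) follows from (\ref{lower}).

For (i), put $\tau=1/(2\eta)$ and $a_{n+1}=\lceil q_n^{\tau-1}\rceil$. Then $q_n^\tau\le q_{n+1}\le3q_n^\tau$, so $\|q\alpha\|\ge q^{-\tau}/6$ for all $q\ge1$. Thus (\ref{type}) gives $E(T)=O(T^{-\eta})$, while (\ref{claim}) gives $K^*(T)\ge cT^{-\eta}$ along the sequence $T=M^2q_{n+1}^2$.

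For (iii), choose $a_{n+1}\ge q_n$ inductively, so large that $\epsilon(S)\le1/((n+1)q_n)$ for all $S\ge q_{n+1}$. Then (\ref{claim}), with $\tau=2$, shows that $K(S,1)/\epsilon(S)$ is unbounded as $S\to\infty$.
\end{proof}

\end{document}
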